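\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\F}{\mathcal{F}}

\title{Computing Shortest Fences between Red and Blue Polygons\\ in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $h$ interior-disjoint simple polygons with $n$ vertices in total, each colored red or blue, we compute a shortest fence separating the two colors in $O(n^2\log^5 n)$ time. The algorithm is exact and deterministic. The best previous bound for this problem, known as geometric 2-cut, was $O(n^4\log^3 n/\log^2\log n)$. More precisely, our running time is $O(nk\log^5 n)$, where $k$ is the number of vertices that are locally leftmost or rightmost on their polygons. For convex polygons this is $O(nh\log^5 n)$. The same bounds hold when the polygons have arbitrary real weights and the goal is a region that minimizes its perimeter minus the weight it encloses.
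\end{abstract}

\section{Introduction}

Separating groups of objects by curves of minimum total length is the geometric counterpart of the minimum cut problem. Let $P_1,\ldots,P_h$ be simple polygons in the plane, called \emph{objects}, with pairwise disjoint interiors and $n$ vertices in total. Each object is red or blue, and objects may touch. A \emph{fence} is a union of curves such that no component of its complement meets objects of both colors. The \emph{geometric 2-cut problem} asks for a shortest fence. Such a fence may have many components, and these may be nested.

We work with a weighted version. A \emph{region} is a finite union of triangles that, for every object, either contains the object or avoids its interior. Let $\per(A)$ be the length of the boundary of a region $A$. For a vector $w\in\mathbb{R}^h$, let $w(A)$ be the sum of the $w_j$ with $P_j\subseteq A$. The \emph{weighted enclosure problem} asks for a region that minimizes $\per(A)-w(A)$. The region may be empty or disconnected, and it may have holes.

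\subsection{Previous Work}

Geometric 2-cut was introduced by Abrahamsen, Giannopoulos, L\"offler, and Rote~\cite{AGLR}. They showed that a shortest fence consists of segments between object vertices. They formed the arrangement of all such segments that avoid the interiors of the objects, and computed a minimum cut in its dual graph with the planar flow algorithm of Borradaile et al.~\cite{BKMNW}. This takes $O(n^4\log^3 n)$ time, or $O(n^4\log^3 n/\log^2\log n)$ time with the improvement in~\cite{GK}. They also proved that the problem is NP-hard for three colors. We know of no faster exact algorithm for two colors, and the recent paper~\cite{BCFLR} still quotes the quartic bound. The arrangement can have $\Theta(n^4)$ cells, so a better flow algorithm cannot lower the exponent.

Several related problems have been studied. If the fence must be one closed curve, the problem is NP-hard~\cite{ER}. Biedl et al.~\cite{BCFLR} solve that version in $O(3^r n^3)$ time when $r$ objects must be enclosed, and they improve the $O(n^4)$ bound for the geometric knapsack problem~\cite{AKM} to $O(n^3)$. Unit disks of a single color can be fenced in near-linear time~\cite{Fast}. Blank et al.~\cite{Blank} enclose polygons of one color in $O(n^4)$ time when the enclosed area is also charged. Mitchell~\cite{Mitchell} studied continuous flows and cuts in polygonal domains.

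\subsection{Our Results}

We assume that distinct vertices have distinct $x$-coordinates, which a small rotation ensures. A vertex of an object is \emph{extreme} if its two edges lie on the same side of the vertical line through it. Let $k$ be the number of extreme vertices, counted once for each object. Then $2h\le k\le n$, and $k=2h$ when the objects are convex or $x$-monotone.

We solve the weighted enclosure problem, and hence geometric 2-cut, in $O(nk\log^5 n)$ time. In the worst case this is $O(n^2\log^5 n)$. We build neither the arrangement nor the visibility graph. No further general position assumption is made. The model is the real RAM with unit-cost roots of constant-degree polynomials, as is usual for Euclidean wavefront algorithms.

Several ingredients are known. Miller and Naor~\cite{MN} express the feasibility of a planar flow by the absence of negative cycles in the dual. Klein and Mozes~\cite{KM} repair an infeasible planar flow by processing negative cycles from the inside out. Our rule for choosing dual values is a geometric form of the greedy algorithm for generalized polymatroids~\cite{Edmonds,FT}. Winding numbers are used to account for enclosed objects in~\cite{BCFLR}. Our data structure draws on swept and propagated wavefronts~\cite{Fortune,HS}, the Monge property of planar distances~\cite{FR}, kinetic certificates~\cite{BGH}, persistence~\cite{DSST}, and parametric search~\cite{Megiddo}. The new parts are the reduction to two shortest path values per object, and a way of obtaining all these values in one sweep although the path costs are determined only as the sweep proceeds.

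\section{An Overview of Our Approach}

We give every object a \emph{charge}. The cost of a closed path is its length minus the charge it winds around. If no closed path has negative cost, then the charges give a lower bound on the optimum.

In Section~\ref{sec:charges} we choose the charges from left to right. When the sweep line reaches the rightmost vertex of $P_j$, it becomes possible for the first time to walk around $P_j$. The cheapest loops around $P_j$ in the two directions determine an interval of permissible charges, and we take the value in this interval nearest to $w_j$. We prove that the resulting lower bound is attained.

Section~\ref{sec:sweep} computes these loops. A cheapest path changes its horizontal direction only at extreme vertices. It is therefore enough to know the distances between each extreme vertex and the points of the sweep line. We call such a distance function a \emph{front}. When a new passage opens, every front changes on one cyclic interval, where it becomes a shifted copy of a function that is the same for all fronts.

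Copying this function into every front would take cubic time overall. Section~\ref{sec:front} shows how to store it once, refer to it from all the fronts, and still move each front forward in polylogarithmic amortized time per step. Section~\ref{sec:app} derives the results on fences, and Section~\ref{sec:con} concludes.

\section{Charges and Optimal Regions}\label{sec:charges}

\subsection{Notation and Observations}

Let $\Omega$ be a triangle that contains all objects in its interior. We count its corners as vertices and keep all $x$-coordinates distinct. Intersecting a region with $\Omega$ does not increase its perimeter, so we consider only regions inside $\Omega$. The \emph{free space} $\F$ is $\Omega$ minus the interiors of the objects. It is connected and contains all object edges. Every point of $\F$ that is not a vertex has a convex neighborhood in $\F$. All paths are polygonal. A path is \emph{rightward} if its $x$-coordinate strictly increases, and \emph{leftward} if it strictly decreases.

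Let $v_1,\ldots,v_N$ be the distinct vertices from left to right, and let $\ell_t$ be the vertical line through $v_t$. Let $\F_t$ be the part of $\F$ on or to the left of $\ell_t$. The closures of the components of $\F$ strictly between $\ell_{t-1}$ and $\ell_t$ are \emph{trapezoids}, which may degenerate to triangles or segments. The two edges that bound a trapezoid from below and above are its \emph{walls}. Its right side is a \emph{gate} of $\ell_t$.

We pass from $\F_{t-1}$ to $\F_t$ in small steps. First we attach the trapezoids along their left sides, regarding their gates as disjoint. If $m$ gates contain $v_t$, this creates $m$ \emph{copies} of $v_t$. Then we join consecutive copies by \emph{links} of length zero, one at a time, from bottom to top. Contracting the links gives $\F_t$; if $m=0$, we add $v_t$ as an isolated point. Each space that occurs in this process is a \emph{stage}. By pulling the copies slightly apart, we can draw a stage in the half-plane to the left of $\ell_t$, with its gates and links in vertical order on $\ell_t$.

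We denote the lower and upper ends of a link by $v^-$ and $v^+$. Between their two trapezoids lies a corner of one object, and that corner is extreme. Hence there are at most $k$ links in total. If the corner is the rightmost vertex of its object, we call the link the \emph{closing link} of the object. We number the objects in the order in which their closing links are added.

Suppose $v_t$ is the rightmost vertex of $P_j$. Fix a point $o_j$ in the interior of $P_j$, strictly between $\ell_{t-1}$ and $\ell_t$, and let $r_j$ be the upward ray from $o_j$. For a path $\gamma$, let $\cro_j(\gamma)$ be the number of times it crosses $r_j$ from right to left minus the number of times it crosses from left to right. Points of $r_j$ count as lying on its right. If $\gamma$ is closed, $\cro_j(\gamma)$ is its winding number around $o_j$. Given charges $\mu_1,\ldots,\mu_h$, define
\[
\cost(\gamma)=|\gamma|-\sum_j \mu_j\cro_j(\gamma),
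\]
where $|\gamma|$ is the Euclidean length. Reversing a path has the same effect on its cost as negating all charges. A shortcut inside a convex subset of $\F$ does not change any $\cro_j$.

\begin{lemma}\label{lem:topology}
(a) In a stage that does not yet contain the closing link of $P_j$, every closed path has $\cro_j=0$. In the stage just before this link $v^-v^+$ is added, every path from $v^+$ to $v^-$ has $\cro_j=1$, and such a path exists.

(b) The two ends of a link that is not a closing link lie in different components of the stage just before it is added.
\end{lemma}
\begin{proof}
(a) Let $\sigma$ be $1$ at the points on or to the right of $r_j$ in the trapezoids that $r_j$ crosses, and $0$ elsewhere. Every link present joins two points with the same value of $\sigma$. So a path from $p$ to $q$ has $\cro_j=\sigma(p)-\sigma(q)$. We have $\sigma(v^+)=1$ and $\sigma(v^-)=0$, and the boundary of $P_j$ joins these two points.

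(b) The object between $v^-$ and $v^+$ extends to the right of $\ell_t$. Thus there is a simple arc that starts at its corner $v_t$, runs through its interior to the left of $\ell_t$, and returns to $\ell_t$ at an interior point of the object. This arc separates $v^-$ from $v^+$ in the half-plane.
\end{proof}

A stage is \emph{feasible} if every closed path in it has nonnegative cost. In a feasible stage, $d(p,q)$ denotes the least cost of a path from $p$ to $q$, or $\infty$ if there is no path.

\begin{observation}\label{obs:paths}
In a feasible stage, if $d(p,q)$ is finite, then it is attained by a simple path that bends only at vertices and switches between leftward and rightward only at extreme vertices.
\end{observation}
\begin{proof}
Pulling a path taut and deleting its closed subpaths does not increase its cost. This leaves finitely many candidates, so the minimum is attained by a simple path that bends only at vertices. Where that path switches direction, its two edges lie in different trapezoids on the same side of the vertex, since otherwise there is a shortcut. An extreme corner lies between these trapezoids.
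\end{proof}

\subsection{Choosing the Charges}

Initially all charges are zero. Just before the closing link $v^-v^+$ of $P_j$ is added, let
\[
\lambda^+=d(v^+,v^-),\qquad \lambda^-=d(v^-,v^+).
\]
We set $\mu_j$ to the point of $[-\lambda^-,\lambda^+]$ nearest to $w_j$, and never change it again.

\begin{lemma}\label{lem:feasible}
The rule is well defined, and every stage is feasible. Moreover, if $\mu_j\ne w_j$, there is a closed path $\gamma_j$ in $\F$ such that, for the final charges,
\begin{equation}\label{eq:loop}
\cost(\gamma_j)=0,\qquad \cro_j(\gamma_j)=\operatorname{sign}(w_j-\mu_j),\qquad \cro_i(\gamma_j)=0\ \text{ for all } i>j.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on the stages. An excursion into a newly attached trapezoid can be replaced by a segment of its left side. So attaching trapezoids preserves feasibility and does not change old distances. After a non-closing link is added, a closed path splits into closed paths of the previous stage, by Lemma~\ref{lem:topology}(b).

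Now consider the closing link of $P_j$. The values $\lambda^\pm$ are finite by Lemma~\ref{lem:topology}(a), and $\lambda^++\lambda^-\ge0$ by feasibility. Setting $\mu_j$ does not change the cost of any closed path of the current stage. It changes the two distances to
\begin{equation}\label{eq:link}
d(v^+,v^-)=\lambda^+-\mu_j\ge0,\qquad d(v^-,v^+)=\lambda^-+\mu_j\ge0 .
\end{equation}
A closed path that uses the link splits into paths with both ends in $\{v^-,v^+\}$. Each of these has nonnegative cost, so the new stage is feasible.

If $\mu_j<w_j$, then $\mu_j=\lambda^+$, and we let $\gamma_j$ be a cheapest path from $v^+$ to $v^-$ followed by the link. The case $\mu_j>w_j$ is symmetric. Lemma~\ref{lem:topology}(a) gives the crossing numbers in~\eqref{eq:loop}, and these show that later charges do not affect $\cost(\gamma_j)$.
\end{proof}

\subsection{From Charges to a Region}

\begin{lemma}\label{lem:dual}
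The optimum of the weighted enclosure problem is $\sum_j\min\{0,\mu_j-w_j\}$. For any choice of paths $\gamma_j$ satisfying~\eqref{eq:loop}, some optimal region has its boundary in the union of these paths.
\end{lemma}
\begin{proof}
The boundary of a region $A$ splits into closed paths in $\F$ with $A$ on their left. Their total cost is $\per(A)-\mu(A)$, and that of their reversals is $\per(A)+\mu(A)$. Hence $\per(A)\ge|\mu(A)|$, and
\begin{equation}\label{eq:lower}
\per(A)-w(A)\ \ge\ \mu(A)-w(A)\ \ge\ \sum_j\min\{0,\mu_j-w_j\}.
\end{equation}
Call $A$ \emph{positive} if $\per(A)=\mu(A)$, and \emph{negative} if $\per(A)=-\mu(A)$. We will construct a positive region that contains all objects with $\mu_j<w_j$ and none with $\mu_j>w_j$. For such a region, \eqref{eq:lower} holds with equality.

In set operations on regions we take the closure of the interior of the result. Perimeter is a cut function on the cells of the overlay of two regions, so
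\[
\per(A\cup B)+\per(A\cap B)\le\per(A)+\per(B),\qquad
\per(A\setminus B)+\per(B\setminus A)\le\per(A)+\per(B).
\]
Since $\mu$ is additive and $\per\ge|\mu|$, the first inequality shows that the union of two positive regions is positive, and likewise for negative regions. If $A$ is positive and $B$ is negative, then
\[
\mu(A\setminus B)-\mu(B\setminus A)=\mu(A)-\mu(B)=\per(A)+\per(B)\ge\per(A\setminus B)+\per(B\setminus A).
\]
Thus $A\setminus B$ is positive and $B\setminus A$ is negative.

Next, let $\omega$ be the winding number function of $\gamma_j$. It is constant on the interior of each object. For $i\ge1$, let $A_i$ and $B_i$ be the regions where $\omega\ge i$ and $\omega\le-i$, respectively. The jump of $\omega$ across a segment is at most the number of times $\gamma_j$ traverses the segment. Therefore
\[
0=\cost(\gamma_j)\ \ge\ \sum_i\bigl(\per(A_i)-\mu(A_i)\bigr)+\sum_i\bigl(\per(B_i)+\mu(B_i)\bigr).
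\]
Every term is nonnegative, so every term is zero. Put $T_j=A_1$ if $\mu_j<w_j$, and $T_j=B_1$ if $\mu_j>w_j$. Then $T_j$ is positive in the first case and negative in the second. It contains $P_j$ and no later object.

Start with $R^+=R^-=\emptyset$ and consider $j=1,\ldots,h$. If $\mu_j<w_j$, add $T_j\setminus R^-$ to $R^+$. If $\mu_j>w_j$, add $T_j\setminus R^+$ to $R^-$. Throughout, $R^+$ is positive, $R^-$ is negative, and their interiors are disjoint. Before step $j$ neither contains $P_j$, so $P_j$ is added to the intended one. The final $R^+$ is the required region, and its boundary lies on the paths $\gamma_j$.
\end{proof}

\section{The Sweep Algorithm}\label{sec:sweep}

\subsection{Fronts and Profiles}

A \emph{profile} is a function $\phi$ on the gates of one line $\ell_t$ that is continuous or identically $\infty$ on each gate. Its finite part is given as a sorted list of $O(n)$ closed intervals, on each of which $\phi(q)=a+|zq|$ for a constant $a$ and a point $z$.

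A \emph{front} is a function $f$ on the gates of the current line, with values in $\mathbb{R}\cup\{\infty\}$. It starts on some line as $f\equiv\infty$ and supports four operations.
\begin{itemize}
\item $\textsc{Evaluate}(q)$ returns $f(q)$.
\item $\textsc{Shift}(j,c)$, used on the line through the rightmost vertex of $P_j$, adds $c$ on all gates above $P_j$.
\item $\textsc{Advance}(a)$ first sets $f(v_t)$ to the minimum of $a$ and the values at the copies of $v_t$. It then moves to $\ell_{t+1}$. The new value at a point $q$ on the gate of a trapezoid $\Delta$ is the minimum of $f(y)+|yq|$ over the points $y$ on the left side of $\Delta$.
\item $\textsc{Update}(\phi,c)$ replaces $f$ by $\min\{f,c+\phi\}$, where $\phi$ is a profile on the current line. A point is \emph{improved} if $c+\phi<f$ there. The caller specifies an order of the gate points, which starts at an end of a gate and runs through all gates cyclically, either downward or upward. The operation requires that $f$ be continuous or identically $\infty$ on each gate, and that
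\begin{quote}
$(\ast)$ every point that precedes an improved point is itself improved or has $f=\phi=\infty$.
\end{quote}
\end{itemize}

Suppose we use no \textsc{Update}, call $\textsc{Shift}(j,\mu_j)$ for every object, and call $\textsc{Advance}(a_i)$ on each line $\ell_i$. Then $f(q)$ is the minimum of $a_i+\cost(\gamma)$ over all $i$ and all rightward paths $\gamma$ from $v_i$ to $q$. We call this a \emph{monotone sweep}. Section~\ref{sec:front} proves the following theorem.

\begin{theorem}\label{thm:front}
After $O(n\log^2 n)$ preprocessing time per profile, any online sequence of $O(n)$ operations on a front takes $O(n\log^5 n)$ time. In a monotone sweep, \textsc{Evaluate} also returns the vertex at which the last segment of an optimal path starts, and the final function can be output as a profile within the same time bound.
\end{theorem}

For every extreme vertex $u$ that the sweep has passed, we maintain the \emph{forward front} $d(u,\cdot)$ and the \emph{backward front} $d(\cdot,u)$ of the current stage. A backward front is a forward front for the negated charges. We therefore discuss only the forward direction.

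\subsection{Computing a Profile}

\begin{lemma}\label{lem:profile}
Let $p$ be a copy of $v_t$ in the current stage. Given the fronts of the extreme vertices to the left of $\ell_t$, the functions $d(p,\cdot)$ and $d(\cdot,p)$ can be computed as profiles in $O(n\log^5 n)$ time, plus one \textsc{Evaluate} on each front.
\end{lemma}
\begin{proof}
The backward fronts give $d(p,u)$ for every extreme vertex $u$ to the left of $\ell_t$. Run a monotone sweep from $\ell_1$ to $\ell_t$ with these starting values, and with $\infty$ at the other vertices. Let $\psi$ be the resulting profile.

Consider a cheapest path from $p$ to a gate point $q$, as in Observation~\ref{obs:paths}. If it never leaves $\ell_t$, it consists of links and at most one vertical segment. Otherwise, its last switch from leftward to rightward is at an extreme vertex. From there it runs rightward to $\ell_t$. It either ends there, or arrives at a copy of $v_t$ and continues with links and at most one vertical segment.

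Thus $d(p,q)=\psi(q)$ on gates that contain no copy of $v_t$. On the gate of a copy $p'$, we have $d(p,q)=\min\{\psi(q),\,a+|p'q|\}$. Here $a$ is the least value of $\psi$ on the copies joined to $p'$ by links, including $p'$ itself; if $p$ is among these copies, the value $0$ is also included in this minimum. Forming these envelopes takes $O(n)$ time.
\end{proof}

\subsection{Adding a Link}

Consider the stage just before a link $v^-v^+$ is added. If it is a closing link, assume that its charge has already been set. Let $f=d(u,\cdot)$. If $f(v^+)=f(v^-)$, the link does not change $f$. Otherwise, by symmetry, assume that $c=f(v^+)<f(v^-)$, and let $\phi=d(v^-,\cdot)$. A simple path uses the link at most once, and using it from $v^-$ to $v^+$ gains nothing. So the new distance function is $\min\{f,c+\phi\}$.

\begin{lemma}\label{lem:prefix}
Order the gate points downward from $v^-$, continuing from the top of the highest gate and ending at $v^+$. Then $(\ast)$ holds.
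\end{lemma}
\begin{proof}
The point $v^-$ is improved. The point $v^+$ is not, because $\phi(v^+)\ge0$ by~\eqref{eq:link} or Lemma~\ref{lem:topology}(b). Let $q$ be improved, and let $p\ne v^-$ precede $q$. If $f(p)=\infty$, there is nothing to prove.

Otherwise, take cheapest paths from $u$ to $p$ and from $u$ to $v^+$. The points $v^-,p,q,v^+$ occur in this cyclic order on the boundary of the half-plane. Hence a cheapest path from $v^-$ to $q$ meets one of the two paths, say the one ending at $p'\in\{p,v^+\}$. Exchanging their tails at a common point gives
\[
f(q)+\phi(p')\le f(p')+\phi(q).
\]
So $c+\phi(p')-f(p')\le c+\phi(q)-f(q)<0$. Thus $p'$ is improved, which forces $p'=p$.
\end{proof}

Distance functions are continuous or identically $\infty$ on each gate. So one \textsc{Update} per front accounts for the link. All forward fronts use one of the same two profiles.

\subsection{The Main Algorithm}

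For $t=2,\ldots,N$ we perform the following steps.
\begin{enumerate}
\item Advance all fronts to $\ell_t$. We use $a=0$ for the fronts of $v_{t-1}$, if it has any, and $a=\infty$ for the others.
\item For each link $v^-v^+$ at $v_t$, from bottom to top, do the following.
\begin{enumerate}
\item If it is the closing link of $P_j$, compute $\lambda^+$ and $\lambda^-$ by Lemma~\ref{lem:profile}, and set $\mu_j$. Apply $\textsc{Shift}(j,\mu_j)$ to the forward fronts and $\textsc{Shift}(j,-\mu_j)$ to the backward fronts.
\item Compute the four profiles $d(v^\pm,\cdot)$ and $d(\cdot,v^\pm)$ for the current charges. Update every front as in Lemma~\ref{lem:prefix}.
\end{enumerate}
\item If $v_t$ is extreme, create its two fronts. If it has a copy on $\ell_t$, initialize each front by one \textsc{Update} with the corresponding profile of that copy.
\end{enumerate}

Step~1 keeps the fronts correct because an excursion into a new trapezoid never helps. Step~2(a) does so by the formula for $\cro_j$ in the proof of Lemma~\ref{lem:topology}(a). In Step~3, condition $(\ast)$ is trivial because $f\equiv\infty$.

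There are $O(k)$ fronts and $O(k)$ profiles, and each front receives $O(n)$ operations. By Theorem~\ref{thm:front} and Lemma~\ref{lem:profile}, all charges are computed in $O(nk\log^5 n)$ time. By Lemma~\ref{lem:dual}, they give the optimal value.

\subsection{Recovering the Region}

We now use the final charges. Let $\pi(q)=d(v_N,q)$ in $\F$. The backward fronts give $\pi$ at all extreme vertices. The \emph{slack} of a path $\gamma$ from $p$ to $q$ is $\cost(\gamma)+\pi(p)-\pi(q)$. Slack is nonnegative and additive, and for a closed path it equals the cost.

For every extreme vertex $u$, run a monotone sweep that starts only at $u$, and evaluate it at every copy of every later vertex. This records a cheapest rightward path from $u$ to each reachable copy. These paths have $O(n)$ segments in total. A second sweep, with negated charges, records cheapest leftward paths from the copies to $u$. Keep the recorded paths that have slack zero and whose other end is a copy of an extreme vertex. Let $G$ be the union of the kept paths, over all $u$, and of all object edges.

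\begin{lemma}\label{lem:graph}
$G$ is a plane graph with $O(n)$ edges that contains the boundary of an optimal region. It can be computed in $O(nk\log^5 n)$ time.
\end{lemma}
\begin{proof}
Suppose two kept segments cross at a point that is not a vertex. The first part of one followed by the last part of the other has slack zero. This path can be shortened at the crossing, which gives negative slack, a contradiction. No segment in $\F$ crosses an object edge. So $G$ is a plane straight-line graph on the input vertices, and it has $O(n)$ edges. We build it by merging overlapping collinear segments and running a plane sweep. The $O(k)$ monotone sweeps dominate the time.

By Observation~\ref{obs:paths}, we may assume that each $\gamma_j$ from Lemma~\ref{lem:feasible} consists of links and of rightward or leftward paths between extreme vertices. Each of these paths has slack zero, because $\cost(\gamma_j)=0$. Replace each by the recorded path with the same direction, the same left end, and the same copy as its right end. The replacement has the same cost, so it was kept. It also lies in the same stage. By Lemma~\ref{lem:topology}(a), the new closed path still satisfies~\eqref{eq:loop}. Lemma~\ref{lem:dual} completes the proof.
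\end{proof}

It remains to select faces of $G$. In the dual graph, give each edge the length of its primal edge as capacity, and make the outer face a sink. Each object $P_j$ is a face of $G$. Attach to it a new source if $w_j>0$, or a new sink if $w_j<0$, by an edge of capacity $|w_j|$. The cut defined by a union $A$ of bounded faces has capacity $\per(A)-w(A)+\sum_j\max\{w_j,0\}$.

Borradaile et al.~\cite{BKMNW} compute a maximum flow, and hence a minimum cut, between any sets of sources and sinks in a planar graph of size $O(n)$ in $O(n\log^3 n)$ time. We obtain our main result.

\begin{theorem}\label{thm:main}
Given interior-disjoint simple polygons with real weights, having $n$ vertices of which $k$ are extreme, a region minimizing $\per(A)-w(A)$ can be computed in $O(nk\log^5 n)$ time.
\end{theorem}

\section{Maintaining a Front}\label{sec:front}

This section proves Theorem~\ref{thm:front}. We represent a front by a list of \emph{runs}, each of which refers to a part of a stored profile. Runs grow, shrink, and vanish as the line moves, but we do not visit them at every step. Instead, each run has a certificate that predicts when it vanishes. The prediction ignores all objects except adjacent walls. The main point is to show that it is nevertheless accurate until something changes next to the run.

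\subsection{Runs and Waves}

A run $B$ on $\ell_t$ has a closed interval $I=I_B(t)$ of a gate and a function $f_B$ on $I$. The function is given by a \emph{description} $(\phi,K,c)$. Here $\phi$ is a profile on a line $\ell_b$ with $b\le t$, $K$ is a closed interval on which $\phi$ is finite, and $c$ is a constant. If $b=t$, then $K=I$ and $f_B=c+\phi$. If $b<t$, then
\[
f_B(y)=c+\min_{z\in K}\bigl(\phi(z)+|zy|\bigr).
\]
We allow the trivial profile that is $0$ at a single vertex. We maintain two invariants.
\begin{itemize}
\item[(I1)] The runs of a gate are listed in vertical order, between two items for its walls. Their intervals have disjoint interiors. The value $f(y)$ is the least $f_B(y)$ over the runs containing $y$, or $\infty$ if there is none.
\item[(I2)] The set $\conv(K\cup I)$ lies in $\F$, and the front was at most $c+\phi$ on $K$ when it left $\ell_b$.
\end{itemize}

We use two conventions. First, a \textsc{Shift} acts as a toll for crossing $r_j$. It adds the same amount to all runs in a gate, and local shortcuts do not change the tolls that a path pays. We include shifts in the constants $c$ and omit them from the formulas. Second, ties between runs go to the run created later. Formally, we subtract $i\varepsilon$ from the values of the $i$-th run created, for an infinitesimal $\varepsilon>0$.

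Write $f_s$ for the front when it leaves $\ell_s$, and $f$ for the front when it arrives at a later line $\ell_t$. Apart from shifts, operations on a fixed line only lower values. So every rightward path $\gamma$ in $\F$ from $y\in\ell_s$ to $q\in\ell_t$ satisfies
\begin{equation}\label{eq:path}
f(q)\le f_s(y)+|\gamma|,
\end{equation}
and this also holds with the tie-breaking.

The \emph{wave} of $B$ from $\ell_s$ is the function
\[
g_B^s(q)=\min_{y\in I_B(s)}\bigl(f_B(y)+|yq|\bigr),
\]
defined for all points $q$ to the right of $\ell_s$, regardless of obstacles.

\begin{lemma}\label{lem:monge}
If $A$ precedes $B$ in a list on $\ell_s$, then $g_A^s-g_B^s$ is nondecreasing upward along every later line.
\end{lemma}
\begin{proof}
Let $q$ be below $q'$. Let $y\in I_A(s)$ attain $g_A^s(q')$, and let $y'\in I_B(s)$ attain $g_B^s(q)$. The segments $yq'$ and $y'q$ meet, so $|yq|+|y'q'|\le|yq'|+|y'q|$. Hence $g_A^s(q)+g_B^s(q')\le g_A^s(q')+g_B^s(q)$.
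\end{proof}

An \textsc{Advance} from $\ell_s$ has two parts.

\emph{Preparation.} Every run that contains a copy of $v_s$ is replaced by new runs for its parts of positive length below and above $v_s$. Wall items are inserted and deleted so that the lists correspond to the next trapezoids. If $f(v_s)$ is finite, each of these trapezoids that contains $v_s$ receives a \emph{point run} with $I=K=\{v_s\}$ and value $f(v_s)$. The point runs are created last. Note that a run that contains a vertex never survives the preparation at that vertex.

\emph{Propagation.} Each point of the next gate is \emph{owned} by the run of its list whose wave is least there. By Lemma~\ref{lem:monge}, the owned sets $O_B(s+1)$ are intervals, and they appear in list order. A run that owns nothing \emph{dies}. For every other run, $I_B(s+1)$ is the closure of $O_B(s+1)$, and $f_B$ becomes the restriction of $g_B^s$ to it.

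Suppose $B$ survives from $\ell_s$ to $\ell_t$. Following the minimizers backward from $q\in I_B(t)$ gives a rightward path $\gamma$ through the intervals of $B$. It starts at some $y\in I_B(s)$ and satisfies
\begin{equation}\label{eq:trace}
f_B(q)=f_B(y)+|\gamma|\ \ge\ g_B^s(q).
\end{equation}

\begin{lemma}\label{lem:eval}
After $O(n\log^2 n)$ preprocessing per profile, the following holds. Given the descriptions of runs on $\ell_s$, a wave can be evaluated at a point of a later line in $O(\log^2 n)$ time. The part of a later line on which one wave is less than another can be found in $O(\log^4 n)$ time.
\end{lemma}
\begin{proof}
We first support the query $\min_{z\in J}(\phi(z)+|zq|)$, for an interval $J$ and a point $q$ on a later line. Build a balanced tree on the pieces of $\phi$. The wave of a single piece has constant complexity. For a node with $m$ pieces, we compute which of their waves appear on the lower envelope on each later line.

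By Lemma~\ref{lem:monge}, these waves appear in order. A wave that is least at $q$ is also least along its optimal segment to $q$, so a wave that disappears never returns. For three consecutive waves, binary search over the lines finds the first line on which the middle one is hidden by the other two. We process these deletions with a priority queue and store the list in a persistent search tree~\cite{DSST}. This takes $O(m\log n)$ time per node. A query uses two partial pieces and $O(\log n)$ nodes. At each node it performs a binary search that compares consecutive waves at $q$. So a query takes $O(\log^2 n)$ time.

To evaluate $g_B^s(q)$, consider the points $z\in K$ for which the segment $zq$ meets $I$. They form an interval, which one query handles. For every other $z$, the shortest route to $q$ through $I$ uses an end of $I$. Two more queries give $f_B$ at these ends.

Comparing two waves at $q$ is a monotone predicate along the line. Its evaluation makes $O(\log^2 n)$ sign tests, each on an algebraic function of constant degree in the height of $q$. We simulate the evaluation at the unknown threshold, and resolve each test by evaluating the predicate at the $O(1)$ critical heights of that test~\cite{Megiddo}. This finds the threshold in $O(\log^4 n)$ time.
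\end{proof}

\subsection{Certificates}

The \emph{context} of a run $B$ consists of the two items before it and the two items after it in its list, or fewer if a wall is reached sooner. Let $A$ and $C$ be its lower and upper neighbors. A \emph{certificate} for $B$ built on $\ell_s$ stores the intervals and descriptions of $A$, $B$, and $C$ on $\ell_s$.

For $t>s$, let $\widehat O_B(t)$ be the set of points of $\ell_t$ at which $g_B^s<g_A^s$ and $g_B^s<g_C^s$. If $A$ is a wall, the first condition is replaced by the condition of lying on or above the line of that wall. A wall $C$ is treated symmetrically. By Lemma~\ref{lem:eval}, the interval $\widehat O_B(t)$ can be computed in $O(\log^4 n)$ time.

\begin{observation}\label{obs:hered}
Let $q\in\widehat O_B(t)$, and let $y\in I_B(s)$ attain $g_B^s(q)$. For $s<\tau<t$, the segment $yq$ meets $\ell_\tau$ at a point of $\widehat O_B(\tau)$.
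\end{observation}
\begin{proof}
As we move from $q$ back toward $y$, the wave of $B$ decreases at unit rate. No other wave decreases faster. The half-planes defined by walls are convex and contain $y$.
\end{proof}

The certificate \emph{expires} on the first line where $\widehat O_B$ is empty. By Observation~\ref{obs:hered}, binary search finds this line in $O(\log^5 n)$ time. We build a new certificate whenever $B$ is created or its context changes.

\begin{lemma}\label{lem:local}
Let the certificate of $B$ be built on $\ell_s$. Suppose that $B$ and its context remain unchanged up to and including the propagation to $\ell_t$. Then $O_B(t)=\widehat O_B(t)$, and $f_B=g_B^s$ on $I_B(t)$. Moreover, some convex subset of $\F$ contains both $I_B(s)$ and $I_B(t)$.
\end{lemma}
\begin{proof}
Let $Z$ be the lowest item of the context. We associate with $Z$ a segment from $\ell_s$ to $\ell_t$. If $Z$ is a wall, we use the wall. If $Z$ is a run, we use the path in~\eqref{eq:trace} that ends at a point owned by $Z$. By~\eqref{eq:path}, this path cannot be shortened. It passes through no vertex strictly between $\ell_s$ and $\ell_t$, because $Z$ survives. Hence it is straight. Choose a segment for the highest item of the context in the same way.

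Between any two consecutive lines, both segments lie in the same trapezoid, one on or below the other. So the convex set $T$ between them lies in $\F$. It contains the intervals, on $\ell_s$ and on $\ell_t$, of those of $A,B,C$ that are runs.

Let $X$ be one of these runs. By~\eqref{eq:path}, $g_X^s\ge f$ on $T\cap\ell_t$. By~\eqref{eq:trace}, $g_X^s\le f$ on $O_X(t)$. Thus on $O_X(t)$ the wave $g_X^s$ equals $f$, and by the tie-breaking it is strictly less than the other waves of the certificate. For $X=B$ this gives $O_B(t)\subseteq\widehat O_B(t)$, and continuity gives $f_B=g_B^s$ on $I_B(t)$.

If $A$ is a run, then $O_A(t)$ is nonempty and lies immediately below $O_B(t)$. On it we have $g_A^s<g_B^s$, and Lemma~\ref{lem:monge} extends this inequality to all lower points. If $A$ is a wall, every point below $O_B(t)$ is below that wall. In both cases $\widehat O_B(t)$ has no point below $O_B(t)$. The upper side is symmetric.
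\end{proof}

The next lemma brings a description up to date without examining the lines in between.

\begin{lemma}\label{lem:renew}
Let $B$ have interval $I$ and description $(\phi,K,c)$ on $\ell_s$, and interval $I'$ on $\ell_t$. Suppose that $t=s+1$ or that Lemma~\ref{lem:local} applies. Let $K'$ be the interval of all $z\in K$ such that the segments from $z$ to both ends of $I'$ meet $I$. Then $(\phi,K',c)$ describes $B$ on $\ell_t$ and satisfies (I2).
\end{lemma}
\begin{proof}
In both cases, $f_B=g_B^s$ on $I'$, and a convex set $T\subseteq\F$ contains $I$ and $I'$. Every segment from $K'$ to $I'$ meets $I$, so it lies in $\conv(K\cup I)\cup T$. This proves (I2). It also shows that $c+\phi(z)+|zq|\ge f_B(q)$ for all $z\in K'$ and $q\in I'$. By continuity, it suffices to find, for each owned point $q$, some $z\in K'$ that gives equality.

If $\phi$ lies on $\ell_s$, then $K'=K=I$ and this is immediate. Otherwise, choose $z\in K$ and $y\in I$ with
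\[
f(q)=c+\phi(z)+|zy|+|yq|.
\]
We have $y\ne v_s$. Otherwise the point run at $v_s$, which is a neighbor of $B$ and was created later, would beat $B$ at $q$. By (I2) and~\eqref{eq:path}, the path $z,y,q$ cannot be shortened. So it is straight.

Suppose $z\notin K'$. By symmetry, assume that the segment from $z$ to the top end of $I'$ passes above $I$. Then there is an owned point $q'$ above $q$ such that $zq'$ passes above $I$. The argument above gives a straight optimal segment $z'q'$ through $I$, and $z'$ must be below $z$. Hence $zq$ and $z'q'$ cross strictly between their end lines.

Exchanging their tails gives two bent paths, ending at $q$ and $q'$, of total value $f(q)+f(q')$. They can be shortened near the crossing. To the left of $\ell_s$ the shortcut lies in $\conv(K\cup I)$, and to the right it lies in $T$. On $\ell_s$ the crossing is $y$, which is not a vertex. This contradicts~\eqref{eq:path}.
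\end{proof}

By Lemmas~\ref{lem:local} and~\ref{lem:renew}, the current interval and description of any run can be obtained from its certificate in $O(\log^4 n)$ time.

\subsection{Performing the Operations}

We keep all lists in one balanced tree, in vertical order. The tree supports adding a constant to all runs above a position in $O(\log n)$ time, which implements \textsc{Shift}. Certificates are kept in buckets by their expiry lines. For \textsc{Evaluate}, we perform a binary search over the runs of the gate. At most three runs contain the query point, so this takes $O(\log^5 n)$ time.

\paragraph{Propagation to $\ell_t$.}
We say that a run \emph{passes} if, somewhere on $\ell_t$, its wave from $\ell_{t-1}$ is less than those of both its current neighbors. Walls are treated as in the definition of $\widehat O_B$. This test takes $O(\log^4 n)$ time. We test the runs whose certificates expire on $\ell_t$. A run that does not pass is deleted, and its neighbors are tested in turn. The old certificates are kept during this process, since they supply the descriptions on $\ell_{t-1}$.

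\begin{lemma}\label{lem:scan}
This procedure deletes exactly the runs that die. It performs $O(1)$ tests for each of them.
\end{lemma}
\begin{proof}
A run that does not pass owns nothing, so every deletion is correct.

We claim that a run $B$ whose certificate does not expire passes against its original neighbors. Let the certificate be built on $\ell_s$. The claim is immediate if $s=t-1$. Otherwise, take $q\in\widehat O_B(t)$. By Observation~\ref{obs:hered} and Lemma~\ref{lem:local}, its optimal segment meets $\ell_{t-1}$ in $O_B(t-1)$. Therefore $g_B^{t-1}(q)\le g_B^s(q)$. For a neighboring run $X$, \eqref{eq:trace} and the triangle inequality give $g_X^{t-1}(q)\ge g_X^s(q)$. So $B$ passes at $q$.

Thus all remaining runs pass when the procedure stops. Let $B_1,\ldots,B_m$ be those of one list. For $0<i<m$, let $U_i$ be the part of $\ell_t$ where $B_{i+1}$ beats $B_i$. Let $U_0$ be the part on or above the bottom wall, and $U_m$ the part strictly above the top wall. These sets are upward closed. Since $B_i$ passes, $U_i$ is a proper subset of $U_{i-1}$. A point of $U_{i-1}\setminus U_i$ therefore lies in the gate, and $B_i$ is least there among the remaining runs. The owner of that point was not deleted, so it is $B_i$. Hence no remaining run dies.

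Finally, if the certificate of $B$ expires on $\ell_t$, then Lemma~\ref{lem:local} shows that $B$ or a run in its context dies in this step. Each run belongs to $O(1)$ contexts, which bounds the number of tests.
\end{proof}

Now consider each surviving run whose context has changed. Its new interval is the closure of the set on which it passes. Lemma~\ref{lem:renew}, with $s=t-1$, gives its new description. We then build its new certificate.

\paragraph{Update.}
By $(\ast)$, the improved points form an initial segment of the points where $\phi$ is finite. We find the end of this segment in three steps. First we perform a binary search over the gates where $\phi$ is finite, testing the first point of each. Then we perform a binary search over the runs of one gate. Finally we use parametric search within one run. Each probe, and the parametric search, takes $O(\log^4 n)$ time. So the total is $O(\log^5 n)$.

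The part to be replaced consists of at most two ranges of whole gates and one closed subinterval of a gate. On it we have $c+\phi\le f$, by $(\ast)$ and continuity. We delete the runs inside this part. A run that it cuts is replaced by a new run for the remainder. The subinterval receives one new run that refers to $\phi$.

Each whole gate on which $\phi$ is finite should also receive one run, but there may be many such gates. We store each range as a single \emph{block}, which records $\phi$, $c$, and the first and last gates. A run that is alone between two walls cannot die, so it needs no attention while it is in a block.

When an operation first accesses a gate of a block, we split the block around that gate and create its run. The interval of this run on the line of $\phi$ is determined by its two walls, and serves as its certificate. If $\phi$ is infinite on that interval, no run is created. Before the preparation at $v_t$, we split any block around $v_t$ and create the runs of the gates that contain $v_t$. With the usual sweep-line status tree, each such step takes $O(\log n)$ time, apart from the work on certificates.

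\subsection{The Time Complexity}

Each operation creates $O(1)$ runs, walls, and blocks, except that the preparation at $v_t$ creates a number proportional to the number of edges through $v_t$. So $O(n)$ operations create $O(n)$ items, and each item is deleted at most once. A creation or deletion changes $O(1)$ contexts, and a new certificate costs $O(\log^5 n)$ time. Together with Lemma~\ref{lem:scan}, this gives $O(n\log^5 n)$ time in total.

In a monotone sweep, every run descends from a point run. Its set $K$ is then a single vertex $z$, and its function is $c+|zq|$. By (I2), the segment $zq$ lies in $\F$, and it is the last segment of an optimal path. Listing the $O(n)$ runs with their current intervals gives a profile. This completes the proof of Theorem~\ref{thm:front}.

\section{Applications to Fences}\label{sec:app}

Abrahamsen et al.~\cite{AGLR} proved that a shortest fence for two colors consists of segments that join object vertices and avoid the interiors of the objects. Such a fence is the common boundary of a red territory and a blue territory. One of the two is bounded, and is therefore a region.

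Let $W$ exceed the total perimeter of the objects. Give the red objects weight $W$ and the blue objects weight $-W$. The union of the red objects is a region of perimeter less than $W$. So every optimal region contains all red objects and no blue object, and has the least perimeter among such regions. We apply Theorem~\ref{thm:main} twice, exchanging the colors the second time, and return the shorter boundary.

\begin{theorem}\label{thm:fence}
For red and blue interior-disjoint simple polygons with $n$ vertices, of which $k$ are extreme, a shortest separating fence can be computed in $O(nk\log^5 n)$ time. This is $O(n^2\log^5 n)$ in general, and $O(nh\log^5 n)$ for $h$ convex or $x$-monotone polygons.
\end{theorem}

We can also allow uncolored objects, which the fence may not cross but which may lie on either side. Give each of them its prize or penalty as its weight, or weight zero if it is only an obstacle. Increase $W$ by the sum of the absolute values of these weights. The same argument gives the following.

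\begin{corollary}
Suppose some objects must be enclosed, some must be excluded, and the rest have arbitrary real weights. A region that meets these requirements and minimizes its perimeter minus the enclosed weight can be computed in $O(nk\log^5 n)$ time.
\end{corollary}

\section{Conclusions}\label{sec:con}

We have lowered the time for geometric 2-cut from about $n^4$ to about $n^2$. The algorithm also produces a dual solution, namely the charges, whose lower bound matches the fence it finds.

We do not claim that the bound is optimal, and we have not tried to minimize the logarithmic factors. The quadratic term arises because every extreme vertex has its own fronts. Two questions remain: whether a truly subquadratic exact algorithm exists, and whether $k$ can be replaced by $h$ for arbitrary simple polygons.

\begin{thebibliography}{99}\small
\bibitem{Fast} M.~Abrahamsen, A.~Adamaszek, K.~Bringmann, V.~Cohen-Addad, M.~Mehr, E.~Rotenberg, A.~Roytman, and M.~Thorup. Fast fencing. In \emph{Proc. STOC}, 2018.
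\bibitem{AGLR} M.~Abrahamsen, P.~Giannopoulos, M.~L\"offler, and G.~Rote. Geometric multicut: Shortest fences for separating groups of objects in the plane. \emph{Discrete Comput. Geom.}, 64:575--607, 2020.
\bibitem{AKM} E.~M. Arkin, S.~Khuller, and J.~S.~B. Mitchell. Geometric knapsack problems. \emph{Algorithmica}, 10, 1993.
\bibitem{BGH} J.~Basch, L.~J. Guibas, and J.~Hershberger. Data structures for mobile data. \emph{J. Algorithms}, 31, 1999.
\bibitem{BCFLR} T.~Biedl, \'E.~Colin de Verdi\`ere, F.~Frati, A.~Lubiw, and G.~Rote. Finding a shortest curve that separates few objects from many. In \emph{Proc. SoCG}, 2025. Full version arXiv:2504.03558.
\bibitem{Blank} L.~Blank, D.~Eppstein, J.-H. Haunert, H.~Haverkort, B.~Kolbe, P.~Mayer, P.~Mutzel, A.~Naumann, and J.~Sauer. Bicriteria polygon aggregation with arbitrary shapes. arXiv:2507.11212, 2025.
\bibitem{BKMNW} G.~Borradaile, P.~N. Klein, S.~Mozes, Y.~Nussbaum, and C.~Wulff-Nilsen. Multiple-source multiple-sink maximum flow in directed planar graphs in near-linear time. \emph{SIAM J. Comput.}, 46, 2017.
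\bibitem{DSST} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38, 1989.
\bibitem{ER} P.~Eades and D.~Rappaport. The complexity of computing minimum separating polygons. \emph{Pattern Recognit. Lett.}, 14, 1993.
\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
\bibitem{FR} J.~Fakcharoenphol and S.~Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. \emph{J. Comput. Syst. Sci.}, 72, 2006.
\bibitem{Fortune} S.~Fortune. A sweepline algorithm for Voronoi diagrams. \emph{Algorithmica}, 2, 1987.
\bibitem{FT} A.~Frank and \'E.~Tardos. Generalized polymatroids and submodular flows. \emph{Math. Program.}, 42, 1988.
\bibitem{GK} P.~Gawrychowski and A.~Karczmarz. Improved bounds for shortest paths in dense distance graphs. In \emph{Proc. ICALP}, 2018.
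\bibitem{HS} J.~Hershberger and S.~Suri. An optimal algorithm for Euclidean shortest paths in the plane. \emph{SIAM J. Comput.}, 28, 1999.
\bibitem{KM} P.~N. Klein and S.~Mozes. Multiple-source single-sink maximum flow in directed planar graphs in $O(\mathrm{diameter}\cdot n\log n)$ time. arXiv:1104.4728, 2011.
\bibitem{Megiddo} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM}, 30, 1983.
\bibitem{MN} G.~L. Miller and J.~Naor. Flow in planar graphs with multiple sources and sinks. \emph{SIAM J. Comput.}, 24, 1995.
\bibitem{Mitchell} J.~S.~B. Mitchell. On maximum flows in polyhedral domains. \emph{J. Comput. Syst. Sci.}, 40, 1990.
\end{thebibliography}

\end{document}
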